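\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Def}{Definition}[section]
\newtheorem{Theorem}[Def]{Theorem}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Corollary}[Def]{Corollary}
\newtheorem{Remark}[Def]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\mass}{\mathfrak{m}}
\newcommand{\tmix}{t^N_{\mathrm{mix}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\inter}{int}
\title{Sharp bounds on slow mixing in\\ $\Z_2$ hyperlattice gauge theory}
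\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Malacan recently proved that $\Z_2$ hyperlattice gauge theory on the $k$-cells of the torus $\Z_N^m$ mixes slowly at sufficiently low temperature, provided that the codimension $\ell=m-k$ is at least two. That bound deteriorates when the dynamics updates large blocks. We prove the lower bound $\exp(cN^{\ell-1})$, with no loss in the order of the exponent, for blocks of up to $\kappa N^\ell$ cells. It holds for every $\beta>\beta_*(k)$, where $\beta_*(k)$ is dual to the critical point of the Ising model on $\Z^{k+2}$. In codimension two, which includes three-dimensional Ising lattice gauge theory, this threshold is sharp: at every temperature the mixing time of Glauber dynamics is $\exp((2\mass+o(1))N)$, where $\mass$ is the inverse correlation length of the dual Ising model. In higher codimension we prove a matching upper bound $\exp(CN^{\ell-1})$ at low temperature.
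\end{abstract}

\section{Introduction}
We begin with an account of earlier work. We then define the model and its dynamics, state the results and explain the ideas behind them.

\subsection{Literature}
Wegner \cite{Wegner} introduced a family of models with $\Z_2$-valued spins on the $k$-cells of a lattice. The case $k=0$ is the Ising model and the case $k=1$ is Ising lattice gauge theory. In codimension two these models are dual to the Ising model, and their deconfinement transition is sharp \cite{DSsharp}.

For $k=0$, Glauber dynamics is exponentially slow in the whole phase coexistence region \cite{Thomas,CGMS,Pisztora,Bodineau}. In a planar square with free boundary conditions, the exponential rate is the surface tension \cite{CGMS}. For $k\ge1$, slow mixing has been obtained from Peierls arguments, which go back to work on the four-dimensional toric code \cite{DKLP,AHHH}. Stahl, Placke, Khemani and Li \cite{SPKL} treat the case $m=3$, $k=1$ at low temperature, also in a weak Higgs field. They expect slow mixing in the entire deconfined phase. Stability under perturbations is studied in \cite{Thorngren}.

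The closest work is that of Malacan \cite{Malacan}. Its main theorem concerns dynamics with polynomially many blocks of at most $\lambda$ cells, in codimension $\ell=m-k\ge2$. If
\begin{equation}\label{eq:oldcond}
\beta>\frac{\log\big(2(2k+3)(\ell-1)-1\big)+1}{2}
\quad\text{and}\quad
\lambda=o\Big(\frac{N^\ell}{(\log N)^{\ell/(\ell-1)}}\Big),
\end{equation}
then the mixing time is, up to a polynomial factor, at least
\begin{equation}\label{eq:oldbound}
\exp\big(cN^{\ell-1}\lambda^{-(\ell-1)/\ell}\big).
\end{equation}

Less is known about upper bounds. The usual canonical paths give $\exp(CN^{m-1})$, which has the right order only for $k=0$. Temme \cite{Temme} bounds thermalization times of stabilizer Hamiltonians by a generalized energy barrier. Yuan \cite{Yuan} bounds memory times by the energy barrier along a path of local errors. Bergamaschi, Gheissari and Liu \cite{BGL} prove that a quasi-local dynamics started from a ground state equilibrates rapidly within its sector. We are not aware of earlier results that determine the order of the logarithm of the worst-case mixing time for $k\ge1$ and $\ell\ge3$, or its leading constant for $k\ge1$ and $\ell=2$.

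\subsection{Model}
Let $m\ge k+2$ and $\ell\coloneqq m-k$. We regard $\Z_N^m$ as a cubical complex. A $k$-form $\tau$ assigns an element of $\Z_2$ to each $k$-cell. We identify it with its support, whose size is denoted $|\tau|$. The $(k+1)$-form $d\tau$ assigns to each $(k+1)$-cell the sum of $\tau$ over its faces. Hyperlattice gauge theory at inverse temperature $\beta>0$ is the probability measure
\[
\mu(\tau)\propto\exp\Big(\beta\sum_{c}(-1)^{d\tau(c)}\Big)\propto x^{|d\tau|},
\qquad x\coloneqq e^{-2\beta}.
\]
The \emph{dual coupling} $J$ is defined by $\tanh J=x$. Let $J_c(n)$ be the critical coupling of the Ising model on $\Z^n$, and set
\[
\beta_*(k)\coloneqq-\tfrac12\log\tanh J_c(k+2).
\]
Thus $\beta>\beta_*(k)$ if and only if $J<J_c(k+2)$. Fisher's bound $\tanh J_c(n)\ge1/(2n-1)$ \cite{Fisher} gives $\beta_*(k)\le\frac12\log(2k+3)$. Finally, let
\[
\mass=\mass(\beta)\coloneqq-\lim_{n\to\infty}\frac1n\log\langle s_0s_{ne_1}\rangle,
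\]
where $\langle\cdot\rangle$ is the free Ising state on $\Z^m$ with coupling $J$. By \cite{ABF,Simon}, one has $\mass>0$ if and only if $J<J_c(m)$.

Throughout, $N$ is large, and the constants $c,C>0$ may depend on $m,k,\beta$.

\subsection{Block dynamics}
Let $\cB$ be a collection of sets of $k$-cells, called \emph{blocks}, and let $\lambda(\cB)\coloneqq\max_{B\in\cB}|B|$.

\begin{Def}
A \emph{block dynamics} is a Markov process with generator $|\cB|(P-I)$, where $P$ is a transition kernel such that $\mu P=\mu$, and such that $P(\tau,\tau')>0$ only if $\tau+\tau'$ is contained in some block.
\end{Def}

This class contains all the dynamics of \cite{Malacan}. We do not require reversibility, and the choice of block may depend on the current state. By \emph{Glauber dynamics} we mean the case in which each $k$-cell is updated at rate one with the heat-bath or the Metropolis rule.

\subsection{Mixing times, bottleneck ratio and spectral gap}
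The mixing time $\tmix(\epsilon)$ is the first time at which the law of the process is within total variation distance $\epsilon$ of $\mu$, for every initial state. Let $(\tau,\tau')$ have law $\mu(\tau)P(\tau,\tau')$, so that both marginals are $\mu$. The bottleneck ratio of a set $A$ is $\Phi(A)\coloneqq\Prob(\tau\in A,\tau'\notin A)/\mu(A)$. Started from $\mu(\cdot\mid A)$, the process leaves $A$ before time $t$ with probability at most $t|\cB|\Phi(A)$. Therefore
\begin{equation}\label{eq:bottleneck}
\tmix(\epsilon)\ge\frac{\frac12-\epsilon}{|\cB|\,\Phi(A)}\qquad\text{whenever }0<\mu(A)\le\tfrac12 .
\end{equation}

For upper bounds, write $\nabla_Sf(\tau)\coloneqq f(\tau+S)-f(\tau)$ and $\cE(f)\coloneqq\sum_c\|\nabla_cf\|_\mu^2$, where $c$ runs over the $k$-cells and $\|\cdot\|_\mu$ is the norm of $L^2(\mu)$. The flip rates of Glauber dynamics are bounded below, and $\min\mu\ge e^{-CN^m}$. The standard bound on the mixing time by the spectral gap \cite[Chapter 20]{LP} thus gives
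\begin{equation}\label{eq:poincare}
\Var_\mu f\le R\,\cE(f)\ \text{ for all }f
\quad\Longrightarrow\quad
\tmix(\epsilon)\le CR\big(N^m+\log(1/\epsilon)\big).
\end{equation}

\subsection{Main results}
Our first result weakens both conditions in \eqref{eq:oldcond} and removes the block size from the exponent in \eqref{eq:oldbound}.

\begin{Theorem}\label{thm:lower}
Let $m\ge k+2$ and $\beta>\beta_*(k)$. There exist $\kappa\in(0,1)$, $c>0$ and $N_0$, depending only on $m,k,\beta$, such that for $N\ge N_0$ every block dynamics with $\lambda(\cB)\le\kappa N^\ell$ satisfies
\[
\tmix(\epsilon)\ge\Big(\frac12-\epsilon\Big)\frac{\exp(cN^{\ell-1})}{|\cB|^2},\qquad\epsilon\in(0,\tfrac12).
\]
One can take $\kappa=1-O(e^{-2\beta})$ as $\beta\to\infty$.
\end{Theorem}

The factor $|\cB|^2$ is absorbed by the exponential when $|\cB|\le\exp(o(N^{\ell-1}))$, and in particular under the polynomial bound assumed in \cite{Malacan}. The threshold $\beta_*(k)$ does not depend on $m$, and is always smaller than the one in \eqref{eq:oldcond}. For $k=1$ it is numerically close to $0.761$, whereas \eqref{eq:oldcond} gives about $1.60$ for $m=3$ and $1.97$ for $m=4$.

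In codimension two, $\beta_*(k)$ is the deconfinement point, and we find the exact exponential rate.

\begin{Theorem}\label{thm:exact}
Let $m=k+2$. For every $\beta>0$ and $\epsilon\in(0,\frac12)$, Glauber dynamics satisfies
\[
\lim_{N\to\infty}\frac1N\log\tmix(\epsilon)=2\,\mass(\beta).
\]
In particular, the mixing time is exponential in $N$ if and only if $\beta>\beta_*(k)$.
\end{Theorem}

For $m=3$ this confirms the expectation of \cite{SPKL} in the absence of a Higgs field. The next result shows that the order $N^{\ell-1}$ is optimal in every codimension.

\begin{Theorem}\label{thm:upper}
Let $m\ge k+2$ and $\beta\ge\frac12\log(16k+24)$. There exists $C$ such that, for every $\epsilon\in(0,\frac12)$ and all large $N$, Glauber dynamics satisfies $\tmix(\epsilon)\le\exp(CN^{\ell-1})$.
\end{Theorem}

If $\ell\ge3$, then \eqref{eq:oldcond} implies $e^{2\beta}>e(8k+11)>16k+24$. Together with Theorem~\ref{thm:exact} for $\ell=2$, this gives the following.

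\begin{Corollary}
For all $m\ge k+2$ and every $\beta$ allowed by \eqref{eq:oldcond}, the mixing time of Glauber dynamics is $\exp(\Theta(N^{\ell-1}))$.
\end{Corollary}

\begin{Remark}
We note the following about the scope of these results.
\begin{enumerate}
\item The scale $N^\ell$ is the natural limit for the blocks. An update of $N^\ell$ cells can add a cohomologically non-trivial closed form. For $k=0$ it can resample the whole torus, so Theorem~\ref{thm:lower} fails with $\kappa=1$. We do not know whether every $\kappa<1$ is allowed at each fixed $\beta>\beta_*(k)$.
\item For $\ell\ge3$ we do not claim that $\beta_*(k)$ is the true threshold. For $k=0$, Glauber dynamics is known to be slow down to the critical point of $\Z^m$, and the bound of Theorem~\ref{thm:upper} is classical. The case of interest is $k\ge1$.
\end{enumerate}
\end{Remark}

\subsection{Contribution and proof strategy}
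The decoder of \cite{SPKL,Malacan} needs the clusters of $d\tau$ to be small in the whole torus. In high dimension they may percolate well inside the ordered phase, as was stressed in \cite{HWM}. To prove Theorem~\ref{thm:lower}, we decode only inside $(k+2)$-dimensional slices, where the defects are dominated by a subcritical FK--Ising model. Each of $N^{\ell-2}$ parallel slices casts a vote, and spoiling one vote costs a factor $e^{-cN}$. Bent slices, which are again $(k+2)$-dimensional tori, force almost all votes to agree. No higher-dimensional isoperimetric inequality is needed.

In codimension two the defects are loops. The factor $2$ in Theorem~\ref{thm:exact} comes from the switching lemma for random currents \cite{Aizenman}. For the upper bound we unwind loops as in the work of Jerrum and Sinclair \cite{JS} and in the analysis of the worm process \cite{CGHT}. The intermediate configurations have two loose ends, which have to be joined by a path. After averaging over small boxes, Griffiths' inequality shows that this path costs only its line tension, whatever the surrounding configuration is.

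For Theorem~\ref{thm:upper} the difficulty is to bound the depth of all metastable states. We show that any defect cluster with much more than $N^{\ell-1}$ cells has a piece of size of order $N^{\ell-1}$ that can be replaced by a far smaller one. The remaining clusters are handled by the contour dynamics of \cite{FFG}, see also \cite{CGGPSV}.

Section~\ref{sec:prelim} collects the tools. Theorems~\ref{thm:lower}, \ref{thm:exact} and \ref{thm:upper} are proved in Sections~\ref{sec:lower}, \ref{sec:exact} and \ref{sec:upper}, respectively. The Appendix proves two deformation estimates.

\section{Discrete calculus and correlation inequalities}\label{sec:prelim}
This section fixes the topological notation and records the facts about the Ising model that we use.

\subsection{Chains and duality}
Let $\sC_j\supseteq\sZ_j\supseteq\sB_j$ be the spaces of $j$-chains, $j$-cycles and $j$-boundaries of $\Z_N^m$ with coefficients in $\Z_2$. Chains are also identified with their supports. The $\binom mj$ \emph{coordinate $j$-tori} through a given vertex form a basis of $\sZ_j/\sB_j$. Passing to the dual lattice identifies $k$-forms with $\ell$-chains and $d$ with $\partial$; see \cite[Section~2]{Malacan}.

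Except in Section~\ref{sec:lower}, we work in this dual picture and write $p\coloneqq\ell-1$. A configuration is then a chain $\sigma\in\sC_\ell$, and $\mu(\sigma)\propto x^{|\partial\sigma|}$. For a set $a$ of chains let $w(a)\coloneqq\sum_{\omega\in a}x^{|\omega|}$. The law of $\partial\sigma$ is $\nu(\omega)=x^{|\omega|}/w(\sB_p)$, $\omega\in\sB_p$. We regard a function on $\sB_p$ also as a function of $\sigma$.

If $c_1,\dots,c_n$ are $\ell$-cells and $S_t=c_1+\dots+c_t$, then the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:telescope}
\|\nabla_{S_n}f\|_\mu^2\le n\sum_{t=1}^n\sum_\sigma\mu(\sigma)\big(\nabla_{c_t}f(\sigma+S_{t-1})\big)^2
\le n^2x^{-\max_t|\partial S_t|}\,\cE(f).
\end{equation}

\begin{Lemma}\label{lem:split}
Let $h$ be the conditional expectation of $f$ given $\partial\sigma$. Then $\cE(h)\le\cE(f)$ and
\[
\Var_\mu f\le\Var_\nu h+CN^m\cE(f)+\sum_\Gamma\|\nabla_\Gamma f\|_\mu^2,
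\]
where $\Gamma$ runs over the coordinate $\ell$-tori through the origin.
\end{Lemma}
\begin{proof}
Given $\partial\sigma$, the chain $\sigma$ is uniform on a coset of $\sZ_\ell$. Hence $\nabla_ch$ is the conditional expectation of $\nabla_cf$, which gives the first claim. The space $\sZ_\ell$ has a basis consisting of the tori $\Gamma$ and of boundaries of $(\ell+1)$-cells. By the Poincar\'e inequality on the discrete cube, $\|f-h\|_\mu^2$ is at most the sum of $\|\nabla_Sf\|_\mu^2$ over this basis. Apply \eqref{eq:telescope} to the boundaries of cells.
\end{proof}

A \emph{box of side $r$} is a product of $m$ arcs of $\Z_N$ with $\min(r,N)$ vertices each. The \emph{base vertex} of a cell is the corner from which it extends in the positive directions. The next lemma is proved in the Appendix.

\begin{Lemma}\label{lem:deform}
There is a constant $C$, depending only on $m$, with the following properties.
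\begin{enumerate}[label=(\alph*)]
\item For every $\gamma\in\sB_p$ there are $\ell$-cells $c_1,\dots,c_n$, with $n\le CN|\gamma|$, whose partial sums satisfy $\partial S_n=\gamma$ and $\max_t|\partial S_t|\le C|\gamma|$.
\item Let $1\le s\le r\le N$ be integers, and let $A\in\sC_p$ have all its base vertices in a box of side $3r$. Then there is $A^*\in\sC_p$ with $\partial A^*=\partial A$ and
\[
|A^*|\le2ms|\partial A|+C(r/s)^mN^p .
\]
\end{enumerate}
\end{Lemma}

\subsection{The dual Ising model}
For a finite graph $G$ and a set $A$ of vertices, let
\[
Z_G(A)\coloneqq\sum_{\omega\subseteq E(G),\ \partial\omega=A}x^{|\omega|},\qquad Z_G\coloneqq Z_G(\emptyset),\qquad\langle A\rangle_G\coloneqq\frac{Z_G(A)}{Z_G}.
\]
By the high-temperature expansion, $\langle A\rangle_G\le1$ is the correlation of the spins in $A$ for the Ising model on $G$ with coupling $J$. Griffiths' inequalities \cite[Chapter 3]{FV} state that $\langle A\rangle_G$ is increasing in $G$ and that
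\begin{equation}\label{eq:GKS}
\langle A+A'\rangle_G\ge\langle A\rangle_G\langle A'\rangle_G .
\end{equation}
We write $\langle u,v\rangle_G$ when $A=\{u\}+\{v\}$. Note that $\langle u,v\rangle_G\ge x$ for adjacent $u,v$.

The function $g(z)\coloneqq-\log\langle0,z\rangle_{\Z^m}$ is therefore subadditive, and $0\le g(z)\le2\beta|z|_1$. It follows that $\xi(z)\coloneqq\lim_ng(nz)/n$ extends to a seminorm on $\R^m$, and that
\begin{equation}\label{eq:xi}
\xi(z)\le g(z)\le\xi(z)+o(|z|),\qquad\xi(e_i)=\mass .
\end{equation}
As $\xi$ is convex and invariant under coordinate reflections, $\xi(z)$ is non-decreasing in each $|z_i|$. In particular $\xi(z)\ge\mass|z|_\infty$.

Let $\phi_G$ be the FK--Ising measure on $G$, with edge parameter $1-e^{-2J}=2x/(1+x)$. Given all other edges, an edge is open with probability $2x/(1+x)$ if its endpoints are connected without it, and with probability $x$ otherwise. We use the standard comparison inequalities from \cite{Grimmett}.

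\begin{Lemma}\label{lem:FK}
Let $\beta>\beta_*(k)$. There are $b,D>0$ such that the following holds for large $N$. If $G$ is a product of $k+2$ cycles of length at least $N$, then the number $n$ of edges in the cluster of a given vertex satisfies $\phi_G[n^2e^{bn}]\le D$. As $x\to0$, one can take $b=1$ and $D=O(x)$.
\end{Lemma}
\begin{proof}
This is a standard coarse-graining. Since $J<J_c(k+2)$, the centre of a wired box of radius $R$ is connected to its boundary with probability at most $e^{-cR}$ \cite{ABF,DRT}. Partition $G$ into boxes with sides in $[R,2R)$. Call a box active if one of its vertices is connected to sup-distance $R$. Conditionally on the edges outside its $R$-neighbourhood, a box is active with probability at most $(2R)^{k+2}e^{-cR}$.

A cluster with more than $(2R+1)^{k+2}$ vertices meets only active boxes. There are at most $C^j$ connected sets of $j$ boxes containing a given box, with $C$ independent of $R$. Each contains at least $j/7^{k+2}$ boxes with disjoint $R$-neighbourhoods. Choosing $R$ large gives an exponential tail for $n$, uniformly in $G$. The last claim holds because $\phi_G$ is dominated by Bernoulli percolation with parameter $2x$.
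\end{proof}

\section{Slow mixing under large block updates}\label{sec:lower}
In this section $\beta>\beta_*(k)$, and we work with $k$-forms. We construct an order parameter that is almost always close to $0$ or $1$, and show that a block update is unlikely to move it from one end to the other.

\subsection{Definitions: slices and their spins}
Write $\Z_N^m=\Z_N\times Y\times\Z_N^k$, where $Y=\Z_N^{\ell-1}$ has unit vectors $e_2,\dots,e_\ell$. For a vertex $v$ of $\Z_N\times Y$, let $W_v(\tau)\in\Z_2$ be the sum of $\tau$ over the $k$-cells of $\{v\}\times\Z_N^k$.

\begin{Def}
A \emph{track} is a simple cycle $T$ in $Y$ of length $N$ or $2N$. Its \emph{sheet} is $\Sigma_T\coloneqq\Z_N\times T$ and its \emph{slice} is the subcomplex $\Sigma_T\times\Z_N^k$. The graph $G_T$ has the $(k+2)$-cells of the slice as vertices and its $(k+1)$-cells as edges.
\end{Def}

Whether or not $T$ is straight, $G_T$ is a product of $k+2$ cycles. Vertex-disjoint tracks have disjoint slices. Since $dd\tau=0$, the restriction of $d\tau$ to the slice is an even subgraph of $G_T$. We call its connected components the \emph{vortices} of $T$. A vortex is \emph{small} if it has at most $N/20$ edges, and $T$ is \emph{regular} if all its vortices are small.

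For a vortex $\gamma$ and an edge $e$ of $\Sigma_T$, let $\pi\gamma(e)$ be the parity of the number of $(k+1)$-cells of $\gamma$ in $e\times\Z_N^k$. Then $\pi\gamma$ is a closed $1$-form on $\Sigma_T$, and $dW=\sum_\gamma\pi\gamma$ on $\Sigma_T$. If $\gamma$ is small, its projection to the dual graph of $\Sigma_T$ has a bounding rectangle with sides at most $|\gamma|$. There is a unique set $\inter\gamma$ of vertices inside this rectangle whose edge boundary is $\pi\gamma$, and $|\inter\gamma|\le|\gamma|^2$. Define
\begin{equation}\label{eq:spin}
s_T(v)\coloneqq W_v+\sum_{\gamma\text{ small}}\mathbf 1\{v\in\inter\gamma\}\in\Z_2,\qquad v\in\Sigma_T .
\end{equation}
The \emph{spin} $s(T)$ is the value of $s_T$ at a vertex of $\Sigma_T$ fixed in advance.

\begin{Lemma}\label{lem:agree}
If $T$ is regular, then $s_T$ is constant. Two regular tracks that share a path of length $\lfloor N/2\rfloor$ have the same spin.
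\end{Lemma}
\begin{proof}
If $T$ is regular, then $ds_T=dW+\sum_\gamma\pi\gamma=0$. The value $s_T(v)$ depends only on the part of the slice above the square of radius $N/20+2$ around $v$ in $\Sigma_T$. If $v$ lies above the middle of the common path, this part is the same for both tracks.
\end{proof}

\subsection{Domination by independent FK--Ising models}
Let $\kappa_1\coloneqq1/(1+16D)$, with $D$ as in Lemma~\ref{lem:FK}. For a set $V$ of vertices of $G_T$, we call the pair $(T,V)$ \emph{bad} if $T$ is not regular, or if
\[
\sum_{\gamma\text{ meets }V}|\gamma|^2\ge\frac{1-\kappa_1}{2}N^2 .
\]

\begin{Lemma}\label{lem:bad}
Let $T_1,\dots,T_j$ be pairwise disjoint tracks and let $|V_i|\le4\kappa_1N^2$ for each $i$. Then all the pairs $(T_i,V_i)$ are bad with $\mu$-probability at most $e^{-cNj}$.
\end{Lemma}
\begin{proof}
We use the coupling with the plaquette random-cluster model \cite{HS,DStop}. Let $F$ be obtained from $d\tau$ by adding every other $(k+1)$-cell independently with probability $x$. Its law is proportional to
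\[
x^{|F|}(1-x)^{|F^c|}\,\#\{\tau:d\tau\subseteq F\}.
\]
Adding a cell $e$ to $F$ multiplies the last factor by $1$ or $2$. The second case occurs only if $e\in d\tau\subseteq F\cup\{e\}$ for some $\tau$. If $e$ is an edge of $G_T$, it then belongs to an even subgraph of $G_T$ contained in $F\cup\{e\}$, so its endpoints are connected in $G_T$ by $F\setminus\{e\}$.

Hence, given all other cells, $e$ belongs to $F$ with probability at most $2x/(1+x)$ if its endpoints are connected in this way, and with probability $x$ otherwise. By Holley's criterion, the restrictions of $F$ to the graphs $G_{T_i}$ are jointly dominated by independent samples of $\phi_{G_{T_i}}$. The definition of a bad pair makes sense for any subgraph of $G_T$, with clusters in place of vortices, and it describes an increasing event. It thus suffices to bound its $\phi_{G_T}$-probability by $e^{-cN}$.

By Lemma~\ref{lem:FK}, a cluster with more than $N/20$ edges exists with probability at most $e^{-cN}$. Next, reveal the clusters of the vertices $v\in V$ one after another. Let $n_v$ be the number of edges in the cluster of $v$ if this cluster is new, and $n_v=0$ otherwise. Given the past, the unexplored graph carries a free FK--Ising measure, which is dominated by $\phi_{G_T}$. For $n\le N$ we have $e^{bn^2/N}\le1+\frac bNn^2e^{bn}$. So the conditional expectation of $e^{bn_v^2/N}\mathbf 1\{n_v\le N\}$ is at most $e^{bD/N}$. Since $(1-\kappa_1)/2=8D\kappa_1$, Markov's inequality gives
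\[
\phi_{G_T}\Big(\max_vn_v\le N,\ \sum_vn_v^2\ge\tfrac{1-\kappa_1}2N^2\Big)\le e^{-8bD\kappa_1N+4bD\kappa_1N}.\qedhere
\]
\end{proof}

In particular, for each $\delta>0$ and any $M$ such pairs with pairwise disjoint tracks,
\begin{equation}\label{eq:manybad}
\mu(\text{at least $\delta M$ of the pairs are bad})\le2^Me^{-c\delta NM}.
\end{equation}

\subsection{The order parameter}
For $y\in Y$ and $2\le i\le\ell$, let $T_i(y)$ be the straight track through $y$ in direction $e_i$, and let $s_i(y)\coloneqq s(T_i(y))$. The $N^{\ell-2}$ disjoint tracks in direction $e_2$ are called \emph{lines}. Let $\cM(\tau)$ be the fraction of lines with spin $1$.

Fix a $k$-cell $c_0$ of $\Z_N^k$, and let $\chi$ consist of the $N^\ell$ cells $\{v\}\times c_0$. Then $d\chi=0$, and adding $\chi$ flips every $W_v$. Thus $\cM(\tau+\chi)=1-\cM(\tau)$, and the law of $\cM$ is symmetric about $\frac12$.

\begin{Lemma}\label{lem:order}
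For each $\theta\in(0,\frac12)$ there is $c>0$ such that $\mu(\theta\le\cM\le1-\theta)\le e^{-cN^{\ell-1}}$ for large $N$.
\end{Lemma}
\begin{proof}
If $\ell=2$, there is only one line and the event is empty. Let $\ell\ge3$ and $n\coloneqq\lfloor N/2\rfloor$. For $i\ge3$, let $S_i(y)$ be the closed path that starts at $y$ and makes $n$ steps $e_2$, then $n$ steps $-e_i$, then $N-n$ steps $e_2$, and finally $N-n$ steps $-e_i$. It shares its first leg with $T_2(y)$ and its last leg with $T_i(y)$.

Lift $S_i(0)$ to an infinite staircase in the $(y_2,y_i)$-plane. Along it, the height $y_2+y_i$ is a function of $y_2-y_i$ with values in $[0,N-n]$. Its translates by $t(e_2+e_i)$, $0\le t<n/2$, are therefore disjoint and lie in the strip $0\le y_2+y_i<N$. Two points of this strip are identified in $Y$ only if they differ by a multiple of the period $N(e_2-e_i)$ of the staircase. So these translates project to disjoint tracks. Translating also in the remaining $\ell-3$ directions, we find $Y_0\subseteq Y$ with $|Y_0|\ge N^{\ell-2}/5$ such that the tracks $S_i(y)$, $y\in Y_0$, are pairwise disjoint.

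Fix $\delta>0$. If $S_i(y)$ is irregular for at least a fraction $\delta$ of all $y\in Y$, then by averaging the same holds within some translate of $Y_0$. We apply \eqref{eq:manybad} with empty sets $V$ to these translates, and also to the straight tracks in each direction. We find that, outside an event of probability $e^{-cN^{\ell-1}}$, each of $S_i(y)$ and $T_i(y)$ is irregular for at most a fraction $\delta$ of all $y$.

Assume that this holds, and let $y$ be uniform in $Y$. By Lemma~\ref{lem:agree}, $s_2(y)\ne s_i(y)$ with probability at most $3\delta$. Since $s_i(y)$ does not depend on $y_i$, resampling $y_i$ changes $s_2(y)$ with probability at most $6\delta$. Resampling all coordinates in turn produces an independent uniform point. Hence $2\cM(1-\cM)\le6\ell\delta$, which excludes $\theta\le\cM\le1-\theta$ if $\delta$ is small.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}
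\begin{proof}
Set $\kappa\coloneqq\kappa_1^2$ and $\theta\coloneqq(1-\kappa_1)/5$. By Lemma~\ref{lem:FK}, $\kappa=1-O(x)$ as $x\to0$.

Let $B$ be a block. Call a line \emph{light} if its slice contains at most $\kappa_1N^2$ cells of $B$. As $|B|\le\kappa_1^2N^\ell$, all but a fraction $\kappa_1$ of the lines are light. For a light line $T$, let $V_T$ be the set of $(k+2)$-cells of its slice that contain a cell of $B$. Each $k$-cell of the slice lies in four of its $(k+2)$-cells, so $|V_T|\le4\kappa_1N^2$. Let $E_B$ be the event that $(T,V_T)$ is bad for at least $\theta N^{\ell-2}$ light lines. By Lemma~\ref{lem:bad} and a union bound, $\mu(E_B)\le e^{-cN^{\ell-1}}$.

Suppose that $\tau+\tau'\subseteq B$. Let $T$ be a light line such that $(T,V_T)$ is bad for neither $\tau$ nor $\tau'$. The two configurations have the same vortices avoiding $V_T$. Among the $N^2$ vertices $v$ of $\Sigma_T$, at most $\kappa_1N^2$ satisfy $W_v(\tau)\ne W_v(\tau')$. Fewer than $(1-\kappa_1)N^2$ lie in the interior of a vortex of $\tau$ or $\tau'$ that meets $V_T$. At any remaining vertex, \eqref{eq:spin} takes the same value for $\tau$ and $\tau'$. By Lemma~\ref{lem:agree}, the spin of $T$ is unchanged. Consequently,
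\[
\tau,\tau'\notin E_B\quad\Longrightarrow\quad|\cM(\tau)-\cM(\tau')|\le\kappa_1+2\theta=1-3\theta .
\]

Let $A\coloneqq\{\cM<\theta\}$. By symmetry and Lemma~\ref{lem:order}, $\frac14\le\mu(A)\le\frac12$. If one step of $P$ leads from $\tau\in A$ to $\tau'\notin A$, then either $\theta\le\cM(\tau')\le1-\theta$, or one of $\tau,\tau'$ lies in $\bigcup_{B\in\cB}E_B$. Both have law $\mu$, so $\Phi(A)\le12|\cB|e^{-cN^{\ell-1}}$. The theorem follows from \eqref{eq:bottleneck}.
\end{proof}

\section{The exact rate in codimension two}\label{sec:exact}
In this section $\ell=2$ and $\beta>0$ is arbitrary. A configuration is a $2$-chain $\sigma$, and $\partial\sigma$ is an even subgraph of the torus. All error terms are uniform in the chains and vertices involved.

\subsection{Worm classes and their weights}
A \emph{worm class} is a coset $a\in\sC_1/\sB_1$ whose boundary $\partial a$ has at most two vertices. Its relative weight is $\rho(a)\coloneqq w(a)/w(\sB_1)$. For $u,v\in\Z^m$, all lattice paths from $u$ to $v$ project into the same worm class $[u,v]$. Moreover $[u,v]=[u,v']$ if and only if $v\equiv v'\pmod{2N}$. Every worm class can be written as $a=[u,u+z]$ with $z\in[-N,N]^m$. The numbers $|z_i|$ depend only on $a$, and we set $\|a\|\coloneqq\xi(z)$.

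\begin{Lemma}\label{lem:switch}
For every worm class $a$, one has $\nu(\omega\text{ contains an element of }a)\le\rho(a)^2\le1$.
\end{Lemma}
\begin{proof}
This is the switching argument of \cite{Aizenman}, with homology taken into account. A current $\mathbf n$ assigns a non-negative integer to each edge and has weight $\prod_eJ^{\mathbf n_e}/\mathbf n_e!$. The total weight of the currents with odd part $\omega$ is proportional to $x^{|\omega|}$. Summing over pairs of currents with a given sum $\mathbf n$ amounts to counting the two-colourings of the edges of the multigraph $\mathbf n$.

Suppose that the support of $\mathbf n$ contains an element of $a$. Exchanging the colours along a fixed copy of this element is a bijection from the colourings with both odd parts in $\sB_1$ to those with both odd parts in $a$. If the support contains no element of $a$, there are no colourings of the second kind. Thus $\rho(a)^2$ is the probability that the sum of two independent currents with odd parts in $\sB_1$ contains an element of $a$. The odd part of the first current has law $\nu$.
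\end{proof}

\begin{Lemma}\label{lem:weight}
For every worm class $a$, one has $\rho(a)\le e^{-\|a\|+o(N)}$.
\end{Lemma}
\begin{proof}
If $\mass=0$, then $\xi=0$ and Lemma~\ref{lem:switch} suffices. Assume that $\mass>0$ and fix $\delta\in(0,\frac12)$. We use a backbone exploration, in the spirit of \cite{Aizenman,CIV}.

Fix an order on the edges. Let $G$ be a subgraph of the torus and $\omega\subseteq E(G)$. The \emph{walk} from a vertex $u$ examines, in order, the unexamined edges of $G$ at its current position. It crosses the first one that belongs to $\omega$, and stops if there is none. A possible initial piece $\gamma$ of the walk determines the set $\bar\gamma$ of edges examined so far, and the walk begins with $\gamma$ if and only if $\omega\cap\bar\gamma=\gamma$. Put
\[
q_G(\gamma)\coloneqq x^{|\gamma|}Z_{G\setminus\bar\gamma}/Z_G,
\qquad\text{so that}\qquad
q_G(\gamma\gamma')=q_G(\gamma)\,q_{G\setminus\bar\gamma}(\gamma').
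\]
For any $A$, the configurations with boundary $A$ whose walk begins with $\gamma$ have total weight $x^{|\gamma|}Z_{G\setminus\bar\gamma}(A+\partial\gamma)\le q_G(\gamma)Z_G$.

Displacements of walks are measured after lifting to $\Z^m$. Fix a large $R$ and cut the walk into \emph{stages}, a stage ending as soon as its own displacement $z$ has $\xi(z)>R$. Then $\xi(z)\le R+\mass$. Let $G'$ consist of the edges of $G$ with an endpoint in $u+\{\xi\le R\}$. For large $N$ it is isomorphic to a subgraph of $\Z^m$. The ratio $Z_G/Z_{G\setminus e}=1+x\langle\partial e\rangle_{G\setminus e}$ is increasing in $G$, so $q_G(\gamma)\le q_{G'}(\gamma)$ for a first stage $\gamma$. Sorting the configurations in $G'$ with boundary $\{u,u+z\}$ by their first stage, we see that the sum of $q_{G'}(\gamma)$ over first stages with displacement $z$ is at most $\langle u,u+z\rangle_{G'}\le e^{-\xi(z)}$. Hence, if $R$ is large enough,
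\[
\sum_{\text{first stages }\gamma}q_G(\gamma)\le CR^me^{-R}\le e^{-(1-\delta)(R+\mass)} .
\]
A walk whose total displacement $X$ has $\xi(X)\ge t$ completes at least $t/(R+\mass)-1$ stages. By the product formula for $q_G$, we obtain, uniformly in $G$, $u$ and $A$,
\begin{equation}\label{eq:moment}
\sum_{\omega\subseteq E(G),\ \partial\omega=A}x^{|\omega|}e^{(1-2\delta)\xi(X)}\le C_\delta Z_G .
\end{equation}

Now let $a=[u,u+z]$ with $z\in[-N,N]^m$, and let $\partial\omega=\partial a$. The walk from $u$ stops at the projection of $u+z$. Call its displacement $X_0$. Then run a walk on the unexamined edges from each vertex of the torus in turn. These walks are closed, with displacements $X_1,\dots,X_{N^m}\in N\Z^m$, and all the walks together exhaust $\omega$. After each walk, the rest of $\omega$ is an arbitrary even subgraph of the unexamined graph. So \eqref{eq:moment} can be applied repeatedly, and for any fixed $I\subseteq\{1,\dots,N^m\}$,
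\[
\sum_{\partial\omega=\partial a}x^{|\omega|}\exp\Big((1-2\delta)\Big(\xi(X_0)+\sum_{i\in I}\xi(X_i)\Big)\Big)\le C_\delta^{|I|+1}w(\sZ_1).
\]
If $\omega\in a$, then $\sum_{i\ge0}X_i\equiv z\pmod{2N}$. Since $N\Z^m/2N\Z^m$ has dimension $m$ over $\Z_2$, there is a set $I$ with $|I|\le m$ and $X_0+\sum_{i\in I}X_i\equiv z\pmod{2N}$. The vector $z$ minimizes $\xi$ in its residue class, so $\xi(X_0)+\sum_{i\in I}\xi(X_i)\ge\|a\|$. Summing over $I$ gives $w(a)\le C'_\delta N^{m^2}e^{-(1-2\delta)\|a\|}w(\sZ_1)$. Finally, $w(\sZ_1)\le2^mw(\sB_1)$ by Lemma~\ref{lem:switch}, $\|a\|=O(N)$, and $\delta$ is arbitrary.
\end{proof}

\subsection{Bottleneck estimate}
\begin{Lemma}\label{lem:exactlower}
For $\epsilon\in(0,\frac12)$, Glauber dynamics satisfies $\tmix(\epsilon)\ge e^{2\mass N-o(N)}$.
\end{Lemma}
\begin{proof}
If $\mass=0$, this follows from \eqref{eq:bottleneck} and $\Phi\le1$. Assume that $\mass>0$. Call $\omega\in\sB_1$ \emph{finite} if all components of its periodic lift to $\Z^m$ are finite, and \emph{short} if they all have sup-norm diameter at most $N-2$. If $\omega$ is not short, it contains an element of some class $[u,u+z]$ with $|z|_\infty=N-1$. By Lemmas~\ref{lem:switch} and~\ref{lem:weight},
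\begin{equation}\label{eq:notshort}
\nu(\omega\text{ is not short})\le e^{-2\mass N+o(N)} .
\end{equation}

For finite $\omega$, let $\tilde\omega$ consist of one lift of each component. Fill $\tilde\omega$ by a finite $2$-chain in $\Z^m$, and let $\Theta(\omega)$ be the projection of this chain. Modulo $\sB_2$ it does not depend on the choices made, since finite $2$-cycles of $\Z^m$ are boundaries. Let
\[
A\coloneqq\{\sigma:\partial\sigma\text{ is finite and }\sigma+\Theta(\partial\sigma)\in\sB_2\}.
\]
Then $\mu(A)=2^{-\binom m2}\nu(\omega\text{ is finite})\in[c,\frac12]$.

Let $\sigma\in A$ be such that $\omega=\partial\sigma$ is short, and let $c$ be a plaquette with lift $\tilde c$. Two different lifts of a component of $\omega$ cannot both contain a corner of $\tilde c$, since their diameter would be at least $N-1$. We may therefore choose $\tilde\omega$ so that the vertices of $\tilde\omega\cup\partial\tilde c$ project injectively. Then $\tilde\omega+\partial\tilde c$ consists of one lift of each component of $\omega+\partial c$. So $\omega+\partial c$ is finite and $\Theta(\omega+\partial c)\equiv\Theta(\omega)+c$, which means that $\sigma+c\in A$.

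Thus $A$ can only be left from configurations whose boundary is not short. The claim follows from \eqref{eq:notshort} and \eqref{eq:bottleneck}.
\end{proof}

\subsection{The cost of inserting a path}
Let $L\coloneqq\lfloor\log N\rfloor$. Cut $\Z_N$ into arcs of $L$ to $2L$ vertices, and take products to partition the vertices of the torus into boxes. A \emph{tile} is either the subgraph induced by one of these boxes or a single edge joining two of them. The tiles partition the edges. For $\zeta\in\sC_1$ define
\[
\cost(\zeta)\coloneqq-\sum_{\text{tiles }\Lambda}\log\langle\partial(\zeta\cap\Lambda)\rangle_\Lambda .
\]
By \eqref{eq:GKS}, the cost is subadditive and at most $2\beta|\zeta|$. Let $U\subseteq\sC_2$ be spanned by the plaquettes that lie inside a box. The cycle space of a tile is spanned by its plaquettes, so $w(\omega+\partial U)=\prod_\Lambda Z_\Lambda(\partial(\omega\cap\Lambda))$. Another application of \eqref{eq:GKS} gives
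\begin{equation}\label{eq:shift}
w(\omega+\partial U)\le e^{\cost(\zeta)}\,w(\omega+\zeta+\partial U)\qquad\text{for all }\omega,\zeta\in\sC_1 .
\end{equation}

For $u,v\in\Z^m$, fix a shortest lattice path from $u$ to $v$ whose $j$-th vertex is within sup-distance $m$ of $u+j(v-u)/|v-u|_1$. Such a path is obtained by rounding the segment from $u$ to $v$. We make the choice compatible with translations and with reversal, and denote the projection of the path by $\zeta(u,v)\in[u,v]$.

\begin{Lemma}\label{lem:cost}
If $|v-u|=O(N)$, then the piece of $\zeta(u,v)$ between any two of its vertices $u',v'$ has cost at most $\xi(v'-u')+o(N)$.
\end{Lemma}
\begin{proof}
We first show that, uniformly over the vertices $y,y'$ of a box $\Lambda$,
\begin{equation}\label{eq:inbox}
-\log\langle y,y'\rangle_\Lambda\le\xi(y'-y)+o(L).
\end{equation}
Fix $n$. By \eqref{eq:xi}, there are $R=R(n)$ and $\delta_n\to0$ such that $-\log\langle0,z\rangle_{[-R,R]^m}\le\xi(z)+\delta_nn$ whenever $|z|_\infty\le n+1$. Move $y$ and $y'$ by $O(R)$ steps to distance at least $R$ from the boundary of $\Lambda$. Cut the segment between the new points into $\lceil2L/n\rceil$ equal parts, and round the division points to the lattice. By Griffiths' inequalities, the left-hand side of \eqref{eq:inbox} is at most
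\[
\xi(y'-y)+O(R)+\lceil2L/n\rceil\big(\delta_nn+O(1)\big).
\]
Letting $L\to\infty$ and then $n\to\infty$ proves \eqref{eq:inbox}.

The lifted path is monotone in every coordinate. It thus meets $O(N/L)$ lifted tiles, each in a subpath. Since it stays close to a segment, the values of $\xi$ on the displacements of these subpaths add up to $\xi(v'-u')+O(N/L)$. Subadditivity of the cost and \eqref{eq:inbox} give the claim.
\end{proof}

We say that two chains are \emph{joined at level $M$} if one can pass from the first to the second by adding polynomially many plaquette boundaries, through chains of cost at most $M+o(N)$. A \emph{standard representative} of a worm class $a$ is a chain $\zeta(u,u+z)\in a$ with $z\in[-N,N]^m$. We fix one, called $\zeta_a$, for each $a$. Note that $\zeta_{\sB_1}=0$.

\begin{Lemma}\label{lem:move}
Let $e$ be an edge such that both $a$ and $a+e$ are worm classes. Then $\zeta_a$ and $\zeta_{a+e}+e$ are joined at level $\|a\|+\mass N$.
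\end{Lemma}
\begin{proof}
\emph{Claim 1.} If $|v-u|=O(N)$ and $e$ is the projection of an edge $vv'$, then $\zeta(u,v)+e$ and $\zeta(u,v')$ are joined at level $\xi(v-u)$.

\emph{Proof of Claim 1.} Both chains come from paths from $u$ to $v'$. Stopping each path at its end, their $j$-th vertices are at bounded distance for all $j$. Let $\zeta^j$ follow the second path for $j$ steps, cross by a shortest path to the $j$-th vertex of the first, and follow the first from there. By Lemma~\ref{lem:cost}, $\cost(\zeta^j)\le\xi(v-u)+o(N)$. The chain $\zeta^j+\zeta^{j+1}$ is the projection of a closed walk of bounded length, hence a sum of boundedly many plaquette boundaries. This proves the claim. By reversal, it also allows us to move the endpoint $u$.

\emph{Claim 2.} Any two standard representatives of $a$ are joined at level $\|a\|+\mass N$.

\emph{Proof of Claim 2.} If $\partial a=\emptyset$, use Claim 1 to move both endpoints of $\zeta(u,u+z)$ by the same unit vector. The two added edges coincide on the torus and cancel. So we can translate the representative anywhere at level $\|a\|$. If $\partial a\ne\emptyset$, we can reverse the path if necessary. In both cases we may assume that the two representatives start at the same $u$. Their displacements then differ only in the signs of coordinates equal to $\pm N$.

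Suppose that $z_i=\pm N$. Consider $\zeta(u,y)+\zeta(y,u+z)$, and move $y$ along the chosen lattice path from $u+z$ to $u+z_ie_i$. At each step apply Claim 1 to both parts, the added edges cancelling again. By convexity,
\[
\xi(y-u)+\xi(u+z-y)\le\max\{\xi(z),\ \mass N+\xi(z-z_ie_i)\}+O(1)\le\|a\|+\mass N+O(1).
\]
The final chain is the sum of $\zeta(u,u+z-z_ie_i)$ and the coordinate circle through $u$ in direction $e_i$. It does not depend on the sign of $z_i$. Changing the signs one at a time proves the claim.

Finally, either $\partial a=\emptyset$ or $e$ has an endpoint in $\partial a$. So $a$ has a standard representative $\zeta(u,v)$ such that $e$ is the projection of an edge $vv'$. By choosing the signs of the coordinates equal to $\pm N$, we can ensure that $v'-u\in[-N,N]^m$. Then $\zeta(u,v')$ is a standard representative of $a+e$, and $\|a+e\|\le\|a\|+\mass$. The lemma follows from the two claims.
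\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}}
\begin{proof}
By Lemma~\ref{lem:exactlower} and \eqref{eq:poincare}, it remains to prove that
\begin{equation}\label{eq:goal}
\Var_\mu f\le e^{2\mass N+o(N)}\cE(f).
\end{equation}

\emph{Step 1: averaging inside the boxes.} Let $\bar f$ be the conditional expectation of $f$ given the coset $\sigma+U$. Given this coset, the restrictions of $\sigma$ to different boxes are independent. By the Efron--Stein inequality, $\|f-\bar f\|_\mu^2$ is at most the sum of $\|\nabla_Sf\|_\mu^2$ over all $2$-chains $S$ contained in a single box. By \eqref{eq:telescope}, this is at most $N^me^{CL^m}\cE(f)=e^{o(N)}\cE(f)$. Moreover, $\cE(\bar f)\le2\cE(f)+CN^m\|f-\bar f\|^2_\mu$. It therefore suffices to prove \eqref{eq:goal} when $f$ is invariant under $U$. The function $h$ of Lemma~\ref{lem:split} is then invariant under $\partial U$.

\emph{Step 2: changing the homology class.} Add the plaquettes of a coordinate $2$-torus $\Gamma$ row by row. The boundary of each partial sum $S_t$ is a sum of two edges and three axis-parallel segments of total length $2N$. Its cost is at most $2\mass N+o(N)$ by Lemma~\ref{lem:cost}. Since $\mu(\sigma+U)$ is proportional to $w(\partial\sigma+\partial U)$ and $\nabla_cf$ is invariant under $U$, inequality \eqref{eq:shift} allows us to replace $x^{-|\partial S_t|}$ by $e^{\cost(\partial S_t)}$ in \eqref{eq:telescope}. Hence
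\[
\|\nabla_\Gamma f\|_\mu^2\le e^{2\mass N+o(N)}\cE(f).
\]

\emph{Step 3: mixing the defects.} For each $\eta\in\sB_1$, fix a decomposition into closed trails and list the edges along these trails, one trail after another. Let $\eta_t$ consist of the first $t$ edges. Then $\eta_t$ lies in a worm class. For $\alpha$ in a worm class $a$, put $\tilde h(\alpha)\coloneqq h(\alpha+\zeta_a)$, so that $\tilde h=h$ on $\sB_1$. With $n\coloneqq mN^m$ and $\eta=\omega+\omega'$,
\[
\Var_\nu h\le n\sum_{\omega,\omega'}\nu(\omega)\nu(\omega')\sum_{t=0}^{|\eta|-1}\big(\tilde h(\omega+\eta_{t+1})-\tilde h(\omega+\eta_t)\big)^2 .
\]
For fixed $t$, the pair $(\alpha,\alpha')\coloneqq(\omega+\eta_t,\omega'+\eta_t)$ determines $\eta=\alpha+\alpha'$ and thus $(\omega,\omega')$. The chains $\alpha,\alpha'$ lie in the same worm class, and $|\alpha|+|\alpha'|=|\omega|+|\omega'|$ because $\eta_t\subseteq\eta$. Summing over $\alpha'$ gives
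\[
\Var_\nu h\le n^2\sum_{(a,e)}\rho(a)\sum_{\alpha\in a}\frac{x^{|\alpha|}}{w(\sB_1)}\big(h(\alpha+\zeta_a)-h(\alpha+e+\zeta_{a+e})\big)^2,
\]
where $(a,e)$ runs over the polynomially many pairs of Lemma~\ref{lem:move}. For any $\zeta\in a$ and any plaquette $c$, we can sum over the cosets of $\partial U$ and use \eqref{eq:shift} to get
\[
\sum_{\alpha\in a}\frac{x^{|\alpha|}}{w(\sB_1)}\big(h(\alpha+\zeta)-h(\alpha+\zeta+\partial c)\big)^2\le e^{\cost(\zeta)}\cE(h).
\]
Telescoping along the chains of Lemma~\ref{lem:move} and using Lemma~\ref{lem:weight}, we conclude that
\[
\Var_\nu h\le\max_a\,e^{-\|a\|}e^{\|a\|+\mass N+o(N)}\cE(h)\le e^{\mass N+o(N)}\cE(f).
\]
Steps 2 and 3 and Lemma~\ref{lem:split} give \eqref{eq:goal}.
\end{proof}

\section{A matching upper bound at low temperature}\label{sec:upper}
In this section $p=\ell-1\ge1$ and $x\le1/(8(2k+3))$. We call the $p$-cells simply cells, and the $(p-1)$-cells \emph{ridges}. Each cell has $2p$ ridges, and each ridge belongs to $2k+4$ cells. Two cells are adjacent if they share a ridge, and components of chains refer to this adjacency. A \emph{cluster} is a non-zero connected $p$-cycle. The components of a cycle are clusters. A cluster $\gamma$ has at least $2p+1$ cells and at most $p|\gamma|$ ridges.

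\subsection{Counting clusters}
\begin{Lemma}\label{lem:count}
\begin{enumerate}[label=(\alph*)]
\item For every ridge $v$, the sum of $(2x)^{|\gamma|}$ over the clusters $\gamma$ touching $v$ is at most $4^{-p}$.
\item For a set $D$ of ridges, let $\mathcal A(D)$ be the set of chains $A$ with $\partial A\subseteq D$ all of whose components touch $D$. Then $\sum_{A\in\mathcal A(D)}(2x)^{|A|}\le3\cdot4^{|D|}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) We first count inclusion-minimal non-zero cycles, as in \cite{DKP}. Such a cycle can be grown from any of its cells by repeatedly adding a cell at the first ridge of the current boundary. There are at most $2k+3$ choices at each step. A cycle touching $v$ contains at least two cells at $v$. So at most $(k+2)(2k+3)^{j-1}\le(2k+3)^j$ minimal cycles of size $j$ touch $v$.

Let $F_n-1$ be the sum in (a), restricted to $|\gamma|\le n$ and maximized over $v$. A cluster touching $v$ contains a minimal cycle $\gamma_0$ touching $v$. The components of the remainder are smaller clusters, which touch distinct ridges of $\gamma_0$. If $F_{n-1}\le F\coloneqq1+4^{-p}$, then, since $F^{2p}\le e^{1/2}<2$,
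\[
F_n\le1+\sum_{j\ge2p+1}\big((2k+3)\,2x\,F^p\big)^j\le1+\sum_{j\ge2p+1}2^{-j}=F .
\]
The claim follows by induction from $F_0=1$.

(b) There are at most $2^{|D|}$ choices for $\partial A$. Let $A'\subseteq A$ be minimal with $\partial A'=\partial A$. Growing $A'$ from the empty set, always at the first ridge where the boundary differs from $\partial A$, shows that there are at most $(2k+4)^j$ choices for $A'$ of size $j$. The chain $A\setminus A'$ is a cycle, and each of its components touches $D$ or a ridge of $A'$. By (a), the sum is at most
\[
2^{|D|}F^{|D|}\sum_{j\ge0}\big((2k+4)\,2x\,F^{2p}\big)^j\le4^{|D|}\sum_{j\ge0}(2/3)^j.\qedhere
\]
\end{proof}

Let $\Omega_M$ be the set of cycles whose components all have at most $M$ cells. Let $\nu_M$ be the probability measure on $\Omega_M$ proportional to $x^{|\omega|}$.

\begin{Lemma}\label{lem:birthdeath}
For every $M$ and every $h\colon\Omega_M\to\R$,
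\[
\Var_{\nu_M}h\le\frac43\sum_{\omega\in\Omega_M}\nu_M(\omega)\sum_{\gamma\text{ component of }\omega}\big(h(\omega+\gamma)-h(\omega)\big)^2 .
\]
\end{Lemma}
\begin{proof}
Following \cite{FFG,CGGPSV}, let each component be removed at rate $1$. Let each cluster $\gamma$ with $|\gamma|\le M$ be added at rate $x^{|\gamma|}$, provided that it shares no ridge with the current state. This process is reversible for $\nu_M$, and the double sum is its Dirichlet form.

Let $r(\gamma)\le p2^{|\gamma|}$ be the number of ridges of $\gamma$. Use the path metric in which adding or removing $\gamma$ has length $r(\gamma)$. Run two copies that differ by one component $\gamma$ with the same clocks. They coalesce when $\gamma$ is removed. Their distance can grow only when a cluster $\gamma'$ sharing a ridge with $\gamma$ is added. By Lemma~\ref{lem:count}(a), the drift of the distance is at most
\[
-r(\gamma)+\sum_{\gamma'}r(\gamma')x^{|\gamma'|}\le-r(\gamma)+p4^{-p}r(\gamma)\le-\tfrac34r(\gamma).
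\]
By path coupling, the process contracts at rate $\frac34$, so its spectral gap is at least $\frac34$ \cite[Chapters 13 and 14]{LP}.
\end{proof}

\subsection{Shrinking large clusters}
Define $\theta\in(0,1)$ by $x^{-\theta}=\frac32$. For each $p$-chain $A$, fix a smallest chain $A^*$ with $\partial A^*=\partial A$.

\begin{Lemma}\label{lem:descent}
For large $N$ there are $M=O(N^p)$ and a family $\mathcal G$ of at most $e^{O(N^p)}$ chains such that:
\begin{enumerate}[label=(\alph*)]
\item every $A\in\mathcal G$ satisfies $|A|\le M$ and $|A^*|\le\theta|A|$;
\item $\sum_{A\in\mathcal G}x^{(1-\theta)|A|}\le\frac14$;
\item every cycle outside $\Omega_M$ contains a member of $\mathcal G$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $K\ge2^m$ be a constant to be chosen and $M\coloneqq6^mKN^p$. Let $\mathcal G$ consist of the chains $A$ with $KN^p\le|A|\le M$ and $|A^*|\le\theta|A|$ that belong to $\mathcal A(D)$ for some $D$ with $|D|\le2pMN^{-p/m}$. There are $e^{o(N^p)}$ such sets $D$. So Lemma~\ref{lem:count}(b) gives $\sum_{A\in\mathcal G}(2x)^{|A|}\le e^{o(N^p)}$. This implies the bound on $|\mathcal G|$. It also implies (b), because $x^{(1-\theta)|A|}\le(3/4)^{KN^p}(2x)^{|A|}$.

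To prove (c), let $\gamma$ be a component with $|\gamma|>M$. Let $n(r)$ be the largest number of cells of $\gamma$ whose base vertices lie in one box of side $r$. Then $n(jr)\le j^mn(r)$ and $n(r)\le2^mr^m$. Let $r$ be the smallest integer with $n(r)\ge KN^p$. We have $N^{p/m}\le r\le N$ and $n(3r)\le6^mn(r-1)\le M$.

Take a box attaining $n(r)$. For $0\le t\le r$, let $A_t$ consist of the cells of $\gamma$ whose base vertex is within sup-distance $t$ of this box. Then $KN^p\le|A_t|\le M$, and $|A_{t+1}\setminus A_t|\le M/r$ for some $t<r$. Put $A\coloneqq A_t$, and let $D$ be the set of ridges shared by $A$ and $\gamma\setminus A$. Base vertices of adjacent cells are at sup-distance at most one. Hence every ridge in $D$ belongs to a cell of $A_{t+1}\setminus A_t$, and $|D|\le2pM/r$. Since $\gamma$ is a connected cycle and $A\ne\gamma$, we have $A\in\mathcal A(D)$.

Finally, apply Lemma~\ref{lem:deform}(b) with $s=\lfloor\delta r\rfloor$ for a fixed $\delta\in(0,1)$. For large $N$,
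\[
|A^*|\le4mp\,6^m\delta KN^p+C(2/\delta)^mN^p .
\]
Choosing first $\delta$ small and then $K$ large makes this at most $\theta KN^p$. Thus $A\in\mathcal G$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}
\begin{proof}
By \eqref{eq:poincare}, it suffices to show that $\Var_\mu f\le e^{O(N^p)}\cE(f)$. We use Lemma~\ref{lem:split}. List the $\ell$-cells of a coordinate torus $\Gamma$ lexicographically. Each partial sum is a union of at most $\ell$ rectangular boxes, and its boundary has $O(N^p)$ cells. So $\|\nabla_\Gamma f\|_\mu^2\le e^{O(N^p)}\cE(f)$ by \eqref{eq:telescope}. It remains to bound $\Var_\nu h$.

For $\omega\in\sZ_p$, let $\omega^\circ\in\sB_p$ be obtained by adding to $\omega$ the appropriate coordinate $p$-tori through the origin. The map $\omega\mapsto\omega^\circ$ is linear and boundedly-many-to-one, and it changes $|\omega|$ by $O(N^p)$. Extend $h$ to $\sZ_p$ by $h(\omega)\coloneqq h(\omega^\circ)$. For functions on $\sZ_p$, write $\|u\|^2\coloneqq\sum_\omega x^{|\omega|}u(\omega)^2/w(\sB_p)$. Let $M$ and $\mathcal G$ be as in Lemma~\ref{lem:descent}. For every cycle $\gamma$ with $|\gamma|\le2M$, Lemma~\ref{lem:deform}(a) and \eqref{eq:telescope} give
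\begin{equation}\label{eq:addcycle}
\|h(\cdot+\gamma)-h\|^2\le e^{O(N^p)}\,\nu\big[(h(\cdot+\gamma^\circ)-h)^2\big]\le e^{O(N^p)}\cE(h).
\end{equation}

Subtract a constant from $h$ so that $\nu_M(h)=0$. By Lemma~\ref{lem:count}(a), there are $e^{O(N^p)}$ clusters of size at most $M$. Lemma~\ref{lem:birthdeath} and \eqref{eq:addcycle} thus give
\[
\|\mathbf 1_{\Omega_M}h\|^2\le e^{O(N^p)}\cE(h).
\]
For $\omega\notin\Omega_M$, choose $A\in\mathcal G$ with $A\subseteq\omega$ and set $\Psi(\omega)\coloneqq\omega+A+A^*$. Summing \eqref{eq:addcycle} over the cycles $A+A^*$ yields
\[
\|\mathbf 1_{\Omega_M^c}(h-h\circ\Psi)\|^2\le e^{O(N^p)}\cE(h).
\]
Furthermore, $x^{|\omega|}\le x^{(1-\theta)|A|}x^{|\Psi(\omega)|}$, and $\omega$ is determined by $\Psi(\omega)$ and $A$. By Lemma~\ref{lem:descent}(b), $\|\mathbf 1_{\Omega_M^c}\,h\circ\Psi\|^2\le\frac14\|h\|^2$. The triangle inequality now gives
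\[
\|h\|\le e^{O(N^p)}\cE(h)^{1/2}+\tfrac12\|h\| .
\]
Hence $\Var_\nu h\le\|h\|^2\le e^{O(N^p)}\cE(f)$, as required.
\end{proof}

\appendix
\section{Proof of the deformation estimates}
We prove Lemma~\ref{lem:deform} by a discrete form of the Federer--Fleming deformation \cite{FF}. The operators below extend those in the appendix of \cite{Malacan}, from which we also take the random grid used in part (b).

Let $\psi\colon\Z\to\Z$ be non-decreasing with $\psi(t+N)=\psi(t)+N$. Denote by $[t,t']$ the projection to $\Z_N$ of the interval between $t$ and $t'$, viewed as a $1$-chain. On the vertices and edges of $\Z_N$, define
\begin{align*}
\Pi\{t\}&\coloneqq\{\psi(t)\},&\Pi[t,t+1]&\coloneqq[\psi(t),\psi(t+1)],\\
H\{t\}&\coloneqq[t,\psi(t)],&H[t,t+1]&\coloneqq0 .
\end{align*}
A cell of $\Z_N^m$ is a product of vertices and edges. Let $\Pi_j$ and $H_j$ act on its $j$-th factor. Then
\begin{equation}\label{eq:homotopy}
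\partial\Pi_j=\Pi_j\partial,\qquad\partial H_j+H_j\partial=\mathrm{Id}+\Pi_j .
\end{equation}
Indeed, both identities are immediate on $\Z_N$, and the product rule for $\partial$ extends them to $\Z_N^m$.

\begin{proof}[Proof of Lemma \ref{lem:deform}(a)]
Choose $u$ such that at most $|\gamma|/N$ cells of $\gamma$ have $[u-1,u]$ as their first factor. For $0\le i\le N-1$, let $\psi^i(t)\coloneqq\max(t,u+i)$ on $\{u,\dots,u+N-1\}$, and let $\Pi_1^i,H_1^i$ be the corresponding operators. The edge $[u-1,u]$ is stretched to length at most $N$, and no other edge is stretched. Hence $|\Pi_1^i\gamma|\le2|\gamma|$. By \eqref{eq:homotopy},
\[
\Pi_1^i\gamma+\Pi_1^{i+1}\gamma=\partial(H_1^i\gamma+H_1^{i+1}\gamma).
\]
The chain in parentheses has at most $|\gamma|$ cells, since $|\psi^{i+1}-\psi^i|\le1$. Adding these cells one at a time, for each $i$ in turn, we pass from $\gamma$ to $\Pi_1^{N-1}\gamma$ in at most $N|\gamma|$ steps, through cycles of size at most $(2\ell+2)|\gamma|$.

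Repeat this in the directions $2,\dots,m$. The map $\psi^{N-1}$ sends all vertices of $\Z_N$ to one vertex, and each edge to zero or to the whole circle. So the final chain is a sum of coordinate $p$-tori through a single vertex. It is also a boundary, and is therefore zero. Reversing the sequence of steps proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:deform}(b)]
Fix an $N$-periodic subset of $\Z$ with gaps in $[s,2s)$. For each direction $j$, shift it by an independent uniform element of $\Z_N$, and let $\psi_j$ round down to the shifted set. For every fixed chain $q$ we have $|H_jq|\le2s|q|$. The expected length of the image of an edge is one, so $\mathbb E|\Pi_jq|\le|q|$.

Put $\Pi\coloneqq\Pi_m\cdots\Pi_1$ and $H\coloneqq\sum_jH_j\Pi_{j-1}\cdots\Pi_1$. By \eqref{eq:homotopy}, $\partial H+H\partial=\mathrm{Id}+\Pi$. Thus $A^*\coloneqq\Pi A+H\partial A$ satisfies $\partial A^*=\partial A$. By independence, $\mathbb E|H\partial A|\le2ms|\partial A|$, so this bound holds for some choice of the shifts.

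Consider a cell of $\Pi A$. In each direction that does not span it, its coordinate is the image under $\psi_j$ of a point in an arc of length at most $3r$, which leaves at most $5r/s$ values. In each of the other $p$ directions there are at most $N$ values. Hence $|\Pi A|\le2^m(5r/s)^mN^p$.
\end{proof}

\end{document}
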